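\documentclass[pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\biii}{$^{[3]}$B}
\newcommand{\biv}{$^{[4]}$B}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{EXACT RELATIONS BETWEEN VIBRATIONAL SPECTRA AND BORON COORDINATION
IN BOROSILICATE GLASSES AND MELTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically which properties of a vibrational spectrum
measure the concentrations of trigonal and tetrahedral boron independently
of the surrounding network. Two moments of the boron density of states
give the concentrations of three boron species. Two moments of the
difference between the infrared spectra of $^{10}$B and $^{11}$B samples
give the tetrahedral fraction $N_4$ by a lever rule, even if the BO$_4$
band is hidden under the silicate band. These relations need two reference
numbers per species, have explicit error bounds, and remain exact in a
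classical anharmonic melt. We prove that there are no others: any
differentiable estimator that is insensitive to the surroundings of the
borate units is a function of these moments. Finally we bound from below
the error of the standard method based on infrared band areas. In a
central-force model, two networks with the same units, bond angles and
$N_4$ have area ratios that differ by a factor of more than 1.8, whereas
the lever rule is exact for both.
\end{abstract}

\maketitle

\section{Introduction}

Many properties of borosilicate glasses are controlled by the fraction
$N_4$ of boron atoms that are tetrahedral (\biv) rather than trigonal
(\biii). Its dependence on composition was established by nuclear magnetic
resonance (NMR)~\cite{YBD}. It also varies with pressure and thermal
history~\cite{Alderman}, and it is a standard test for interaction
potentials~\cite{SHIK}.

Infrared (IR) spectroscopy gives access to $N_4$ through the areas $A_4$
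and $A_3$ of the stretching bands below and above about 1200~cm$^{-1}$.
One sets
\begin{equation}
N_4=\frac{A_4/A_3}{\alpha+A_4/A_3}\,,
\label{eq:area}
\end{equation}
with an empirical coefficient $\alpha$~\cite{Varsamis,Alderman}. This
presupposes a fixed absorption per unit. In a borosilicate there is the
further obstacle that the BO$_4$ and Si-O bands overlap~\cite{Kamitsos}.

Pedesseau, Ispas and Kob~\cite{PIK} simulated the glass
3Na$_2$O-B$_2$O$_3$-6SiO$_2$ from first principles. They found distinct
vibrational densities of states (VDOS) for \biv\ and for the triangles
without and with non-bridging oxygens (\biii$_s$ and \biii$_a$), and
concluded that concentrations can be estimated from these features. Their
samples have $N_4=0.37$, against about 0.75 in the laboratory glass. One
must therefore assume that the spectrum of each species survives a large
change of the network, and the resulting error is not known. Recent work
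has made the assignment of bands rigorous for silica~\cite{ROSA}, but does
not treat this inverse problem.

Here we replace the assumption on entire spectra by one on two numbers per
species, and we show that no other information in the spectra is
independent of the network. The sum rules from which we start are
classical. The locality of spectral moments is due to Montroll and
Cyrot-Lackmann~\cite{moments}, and their use in liquids to de
Gennes~\cite{deGennes}. Isotopic sum rules for frequencies and intensities
are known for molecules~\cite{Decius,Crawford,Sverdlov}, and boron
isotopes have been used to assign bands in glasses~\cite{Galeener}. Smooth
spectral windows are known to be approximately local~\cite{Loring}. What
is new, to our knowledge, is the lever rule for $N_4$ (Result~3), the
uniqueness theorems (Results~2, 4 and 5), and the lower bound on the error
of Eq.~(\ref{eq:area}) (Result~6).

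Section~\ref{sec:model} fixes the setting and Sec.~\ref{sec:structure}
relates $N_4$ to the oxygen speciation. Sections~\ref{sec:vib} and
\ref{sec:diel} treat the VDOS and the IR spectra, Sec.~\ref{sec:liquid}
the melt, and Sec.~\ref{sec:conclu} the scope of the results. The work is
entirely analytical.

\section{\label{sec:model}Model details}

A sample is a periodic cell of volume $V$ at an energy minimum. It
contains $N_B$ boron atoms, and its size, composition and disorder are
arbitrary. Let $\Phi_{IJ}$ be the $3\times3$ blocks of the Hessian,
$w_I=1/m_I$ the inverse masses, and
$Z_{I,jl}=\partial P_j/\partial r_{I,l}$ the Born tensors, where $P$ is
the dipole moment. The dynamical matrix
$D_{IJ}=\sqrt{w_Iw_J}\,\Phi_{IJ}$ has eigenvalues $\lambda=\omega^2$. We
denote by $Q$ the projector on the boron coordinates and by $f^j$ the
vector with components $\sqrt{w_I}Z_{I,jl}$.

For a function $h(\lambda)$, the averages over the normalized boron VDOS
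$g_B$ and over the IR spectrum are
\begin{align}
\langle h\rangle_B&=\int h(\omega^2)g_B\,d\omega
=\frac{\tr[Q\,h(D)]}{3N_B}\,,\\
\langle h\rangle_{\rm IR}&=\frac{3V}{2\pi^2}\int h(\omega^2)\,
\omega\epsilon_2\,d\omega=\sum_j f^j\cdot h(D)f^j .
\end{align}
The moments are $M_n=\langle\lambda^n\rangle_B$ and
$S_n=\langle\lambda^n\rangle_{\rm IR}$.

We call $h$ a {\it filter} if it is an entire function. This covers any
linear analysis of a spectrum with Gaussian resolution. Indeed, extend the
spectrum evenly in $\omega$, broaden it, and integrate it against an even
weight $W$, which may be a band window, a pair of delta functions, or any
function of polynomial growth. Then $h(\omega^2)$ is the convolution of
$W$ with the Gaussian. It is even and entire in $\omega$, hence entire in
$\lambda$. The convolution is injective and preserves the degree of
polynomials, so $h$ is a polynomial exactly when $W$ is.

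The labels $i=1,2$ refer to one structure made with $^{10}$B and with
$^{11}$B. Both have the same $\Phi$ and $Z$. We write $\Delta$ for the
difference $1-2$, $\Delta w$ for that of the inverse boron masses, and
$\bar w_J$ for the mean of the two values of $w_J$.

A {\it unit} is a boron atom together with its oxygens. We say that
condition (L) holds if each boron has non-zero force constants only with
the atoms of its unit. This allows any bending and non-central forces
within a unit and any forces among the non-boron atoms. It neglects the
direct coupling of boron to more distant atoms. We use (L) only where we
say so.

\section{\label{sec:structure}Structure}

The value of $N_4$ also fixes the oxygen speciation. A formula unit
3Na$_2$O-B$_2$O$_3$-6SiO$_2$ has 18 oxygens. Let $x_{\rm N}$ and
$x_{\rm T}$ be the fractions of non-bridging and three-fold oxygens, the
others being bridging, and let $x_5$ be the fraction of five-fold silicon.
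Counting the bonds from both ends gives
$2(3+N_4)+6(4+x_5)=18(2-x_{\rm N}+x_{\rm T})$, that is
\begin{equation}
x_{\rm N}-x_{\rm T}=(3-N_4-3x_5)/9\,.
\end{equation}
The values $N_4=0.37$ and $x_5=0.075$ of Ref.~\cite{PIK} give 26.7\%,
against 26.6\% counted there. For $N_4=0.75$ and no defects the bridging
fraction is 75\%. The value above 80\% extrapolated in Ref.~\cite{PIK}
would require more than 15\% of five-fold silicon at the glass transition,
and should therefore be revised.

\section{\label{sec:vib}Vibrational properties}

\subsection{Concentrations from two moments}

Writing out $\tr QD$ and $\tr QD^2$ shows that $M_1$ and $M_2$ are the
averages over the boron atoms $I$ of
\begin{equation}
\mu_{1I}=\frac{w_B}{3}\tr\Phi_{II}\,,\quad
\mu_{2I}=\frac{w_B}{3}\sum_J w_J\|\Phi_{IJ}\|_F^2\,,
\label{eq:mu}
\end{equation}
where $\|\cdot\|_F^2$ is the sum of the squared entries. Only force
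constants that involve boron appear, and under (L) only those of one unit.
The partial VDOS is not indispensable. The isotope differences of
$\sum_p\omega_p^2$ and $\sum_p\omega_p^4$, taken over the {\it total}
VDOS, are the boron sums of $\Delta w\tr\Phi_{II}$ and
$2\Delta w\sum_J\bar w_J\|\Phi_{IJ}\|_F^2$, which can be used in the same
way.

Let $\mathbf m_s$ be the mean of $(\mu_{1I},\mu_{2I})$ over the species
$s=$ \biii$_s$, \biii$_a$, \biv, and let $c_s$ be its concentration.

{\bf Result 1.} {\it If the three points $\mathbf m_s$ are not collinear,
the $c_s$ are the barycentric coordinates of $(M_1,M_2)$ in their
triangle. If reference points within a distance $\delta$ of the
$\mathbf m_s$ are used instead, the error of $c_s$ is at most
$\delta/H_s$, where $H_s$ is the altitude of the reference triangle from
vertex $s$.}

This holds because $(M_1,M_2)=\sum_sc_s\mathbf m_s$. The same combination
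of the reference points lies within $\delta$ of this point, and a
barycentric coordinate is an affine function of slope $1/H_s$.

To see that the condition is reasonable, take a planar triangle with
central springs $k_1,k_2,k_3$. Then $\mu_1=w_B\sum k_b/3$ and
\begin{equation*}
\mu_2=\frac{w_B}{3}\Big[\frac{w_B}{4}\big(\textstyle\sum k_b\big)^2
+\big(\tfrac34w_B+w_O\big)\sum k_b^2\Big].
\end{equation*}
Making the springs unequal at fixed sum, as a non-bridging oxygen tends to
do, raises $\mu_2$ and leaves $\mu_1$ unchanged. A tetrahedron with a
different sum of spring constants lies off this line.

\subsection{Uniqueness of the moments}

We now ask whether a band area, or any other filter, can be equally
insensitive to the network. We test it against a minimal change: the
stiffness of {\it one} spring between two non-boron atoms is varied. This
replaces $D$ by $D(k)=D+k\,vv^T$, with a unit vector $v$ such that $Qv=0$.
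All concentrations stay the same.

Let $\ell$ be the smallest integer with $QD^\ell v\neq0$, which exists
unless the spring is decoupled from boron. A Na-O or Si-O spring that ends
on an oxygen of a unit has in general $\ell=1$. With central forces this
only requires that it not be perpendicular to the B-O bond.

{\bf Result 2.} {\it In any sample, $\langle h\rangle_B$ is constant for
$k$ in some interval, however short, if and only if the filter $h$ is a
polynomial of degree at most $2\ell$.}

We first establish a formula for large complex $k$. Dot products are taken
without complex conjugation. Let $R(z)=(z-D)^{-1}$ and
$\gamma(z)=v\cdot R(z)v$. Then
\begin{equation}
[z-D(k)]^{-1}=R+\frac{R\,vv^TR}{1/k-\gamma}\,.
\label{eq:res}
\end{equation}
Put $r=3\|D\|$. For $|z|\ge r$ the geometric series gives
$|z\gamma-1|\le1/2$. Hence Eq.~(\ref{eq:res}) is bounded on the circle
$|z|=r$, uniformly for $|k|\ge4r$.

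Poles outside this circle solve $\gamma(z)=1/k$ and thus have
$|z|\ge|k|/2$. As a function of $1/z$, $\gamma$ has a simple zero at the
origin and is locally invertible. So for large $|k|$ there is exactly one
such pole, $\Lambda=k+O(1)$, and every sufficiently large complex
$\Lambda$ occurs. Since $\gamma'=-v\cdot R^2v$, the residue is
$\psi\psi^T/(\psi\cdot\psi)$, where
\begin{equation}
\psi=\Lambda R(\Lambda)v=v+\frac{Dv}{\Lambda}+\frac{D^2v}{\Lambda^2}+\dots
\label{eq:psi}
\end{equation}
Cauchy's formula, with the contour shrunk to $|z|=r$, now gives
\begin{equation}
h(D(k))=h(\Lambda)\frac{\psi\psi^T}{\psi\cdot\psi}+O(1)\,,
\quad |k|\to\infty\,.
\label{eq:escape}
\end{equation}

Suppose that $\langle h\rangle_B$ is constant on an interval. It is an
entire function of $k$, so it is constant for all complex $k$. By
Eq.~(\ref{eq:escape}), $h(\Lambda)\,\psi\cdot Q\psi$ is bounded. By
Eq.~(\ref{eq:psi}),
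$\psi\cdot Q\psi=|QD^\ell v|^2\Lambda^{-2\ell}[1+O(1/\Lambda)]$. Therefore
$h(\Lambda)=O(|\Lambda|^{2\ell})$ in all complex directions, and
Liouville's theorem shows that $h$ is a polynomial of degree at most
$2\ell$.

Conversely, each $k$-dependent term of $\tr QD(k)^n$ contains a factor
$v\cdot D^aQD^bv$ with $a+b\le n-1$. For $n\le2\ell$ one of $a$ and $b$ is
less than $\ell$, and the term vanishes. This completes the proof.

For $\ell=1$ only the weights $1$, $\omega^2$ and $\omega^4$ survive. No
band area is among them. The case $\ell=2$ concerns the information on
second neighbors noticed in Ref.~\cite{PIK}. With central forces,
$\omega^6$ and $\omega^8$ are the only further weights that can respond to
the bond from an oxygen to the second neighbor without also responding to
the other bonds of that neighbor.

\section{\label{sec:diel}Dielectric properties}

\subsection{Born charge tensors and a lever rule}

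The two lowest IR moments are
\begin{equation}
S_0=\sum_Iw_Ia_I\,,\qquad S_1=\sum_{I,J}w_Iw_JT_{IJ}\,,
\label{eq:S}
\end{equation}
with $a_I=\|Z_I\|_F^2$ and $T_{IJ}=\tr(Z_I\Phi_{IJ}Z_J^T)=T_{JI}$. The
first is Crawford's sum rule~\cite{Crawford}. Since
$\Delta(w_Iw_J)=\bar w_J\Delta w_I+\bar w_I\Delta w_J$, we obtain, with no
expansion in the mass difference,
\begin{equation}
\Delta S_0=\Delta w\sum_{I\in B}a_I\,,\quad
\Delta S_1=2\Delta w\sum_{I\in B}b_I\,,
\label{eq:dS}
\end{equation}
where $b_I=\sum_J\bar w_JT_{IJ}$. All force constants that do not involve
boron have cancelled. Under (L), $a_I$ and $b_I$ are properties of a
single unit.

Let $a_s$ and $b_s$ be the means over the species $s=3,4$, and define
\begin{equation}
\Omega_s^2=\frac{b_s}{a_s}\,,\quad \rho=\frac{a_3}{a_4}\,,\quad
\Omega^2=\frac{\Delta S_1}{2\Delta S_0}\,.
\end{equation}
The frequency $\Omega$ is measurable without separating any bands.

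{\bf Result 3.} {\it If $\Omega_3\ne\Omega_4$, then}
\begin{equation}
N_4=\frac{\rho\,p}{1-p+\rho\,p}\,,\qquad
p=\frac{\Omega_3^2-\Omega^2}{\Omega_3^2-\Omega_4^2}\,.
\label{eq:lever}
\end{equation}
{\it Suppose one uses reference values with
$|\hat\Omega_s^2-\Omega_s^2|\le\delta$ and $|\ln(\hat\rho/\rho)|\le\eta$,
and restricts the resulting $\hat p$ to $[0,1]$. Then}
\begin{equation}
|\hat N_4-N_4|\le
\frac{\max(\hat\rho,1/\hat\rho)\,\delta}{|\hat\Omega_3^2-\hat\Omega_4^2|}
+\frac{\eta}{4}\,.
\label{eq:err}
\end{equation}

Indeed, Eq.~(\ref{eq:dS}) gives $\Omega^2=(1-p)\Omega_3^2+p\,\Omega_4^2$
with $p=N_4a_4/[(1-N_4)a_3+N_4a_4]$, which is Eq.~(\ref{eq:lever}).
Subtracting the same relation for the reference values gives
\begin{equation*}
(\hat p-p)(\hat\Omega_3^2-\hat\Omega_4^2)
=(1-p)(\hat\Omega_3^2-\Omega_3^2)+p(\hat\Omega_4^2-\Omega_4^2).
\end{equation*}
The right-hand side is at most $\delta$ in magnitude, and restricting
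$\hat p$ to $[0,1]$ cannot increase its error. Equation~(\ref{eq:err})
then follows from $0\le\partial N_4/\partial p\le\max(\rho,1/\rho)$ and
$\partial N_4/\partial\ln\rho=N_4(1-N_4)\le1/4$.

Note that only the species {\it means} enter Eq.~(\ref{eq:err}).
Site-to-site fluctuations, such as the dependence of the Born charges on
bond lengths and angles found in Ref.~\cite{PIK}, cause no error by
themselves. If (L) fails, Result~3 still holds, but $b_I$ includes the
dipolar coupling to distant atoms. The change of that term between
reference and sample is then part of $\delta$.

\subsection{Uniqueness of the lever rule}

The most general linear analysis of the two spectra is
\begin{equation}
F=\langle h_1\rangle^{(1)}_{\rm IR}-\langle h_2\rangle^{(2)}_{\rm IR}\,,
\end{equation}
with two filters. The choice $h_2=0$ describes the use of one spectrum.

We test $F$ against two changes outside the units. First we vary, as
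above, a spring of direction $n$ between an oxygen of a unit and a Na or
Si atom $X$. The vector $v$ is the same for both isotopes. We require
that, for some component $j$ (omitted from now on),
\begin{equation}
\zeta=f_1\cdot D_1v-f_2\cdot D_2v\neq0\,.
\label{eq:zeta}
\end{equation}
With central forces this means that the spring is not perpendicular to the
B-O bond and that moving the boron along this bond creates a dipole.

Second, we add $t\,n$ to row $j$ of $Z_X$ and subtract it from that of
another Na or Si atom, which preserves charge neutrality. This gives
$f_i\to f_i+ty$, where $y$ does not depend on $i$, $Qy=0$, and
$y\cdot v\ne0$.

{\bf Result 4.} {\it If $F$ is constant for $(k,t)$ in some rectangle,
then $h_1=h_2$ is a polynomial of degree at most one. Thus $F$ is a
combination of $\Delta S_0$ and $\Delta S_1$. Under} (L) {\it the converse
holds.}

The converse is Eq.~(\ref{eq:dS}). For the direct statement, note that $F$
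is quadratic in $t$. The coefficients of $t^2$ and $t$ vanish on an
interval of $k$, and hence for all complex $k$:
\begin{align}
y\cdot h_1(D_1(k))\,y&=y\cdot h_2(D_2(k))\,y\,,\label{eq:t2}\\
y\cdot h_1(D_1(k))f_1&=y\cdot h_2(D_2(k))f_2\,.\label{eq:t1}
\end{align}
Apply Eq.~(\ref{eq:escape}) to each isotope and put
\begin{equation*}
Y_i=h_i(\Lambda_i)\frac{(y\cdot\psi_i)^2}{\psi_i\cdot\psi_i}\,,\qquad
\tau_i=\frac{f_i\cdot\psi_i}{y\cdot\psi_i}\,.
\end{equation*}
Equations~(\ref{eq:t2}) and (\ref{eq:t1}) become $Y_1-Y_2=O(1)$ and
$\tau_1Y_1-\tau_2Y_2=O(1)$. As the $\tau_i$ are bounded, it follows that
$(\tau_1-\tau_2)Y_i=O(1)$.

Now $\psi_i=v+D_iv/k+O(k^{-2})$. The numbers $f_i\cdot v$ and
$y\cdot D_iv$ do not depend on $i$, because $v$ and $y$ have no boron
components. Hence
\begin{equation*}
\tau_1-\tau_2=\frac{\zeta}{k\;y\cdot v}+O(k^{-2})\,.
\end{equation*}
We conclude that $Y_i=O(|k|)$, so that $h_i(\Lambda)=O(|\Lambda|)$. By
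Liouville's theorem $h_i=u_i+u_i'\lambda$. Equation~(\ref{eq:t2}) now reads
\begin{equation*}
(u_1-u_2)|y|^2+(u_1'-u_2')\,[\,y\cdot D_1y+k(y\cdot v)^2]=0
\end{equation*}
for all $k$. This forces $h_1=h_2$ and completes the proof.

\subsection{Nonlinear estimators}

Ratios of areas and smooth machine-learned estimators are not linear in
the spectrum. They have the form $\Psi(x)$, where $\Psi$ is continuously
differentiable and $x$ is a finite list of filter averages, for instance a
digitized spectrum. We take $x$ per boron atom. Then the $x$ of a sample
made of uncoupled domains is the weighted mean of those of the domains.

Consider a class of samples that is closed under forming such unions and
that contains one test family as in Result~2 (with $\ell=1$) or Result~4.
Call $\Psi$ {\it insensitive} if the test parameters do not affect its
value, in any union that contains the test sample. Every estimator that
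returns the true concentrations on the class is insensitive.

{\bf Result 5.} {\it On such a class, an insensitive estimator based on
$g_B$ is a function of $M_1$ and $M_2$ alone. One based on the two IR
spectra is a function of $\Delta S_0/N_B$ and $\Delta S_1/N_B$ alone.}

Let $x_0$ belong to any sample of the class, and let $x(k,t)$ belong to
the test family. For every rational $\varepsilon\in(0,1)$, the value
$\Psi\big((1-\varepsilon)x_0+\varepsilon x(k,t)\big)$ is independent of
$(k,t)$. Differentiating at $\varepsilon=0$ shows that the same is true of
$\nabla\Psi(x_0)\cdot x(k,t)$. By Result~2 or 4, the linear functional
$\nabla\Psi(x_0)\cdot x$ is therefore an affine combination of the two
moments.

Now take two samples with equal moments. The rational points of the
segment that joins their vectors $x$ belong to samples of the class, and
at each of them the derivative of $\Psi$ along the segment vanishes. By
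continuity it vanishes on the whole segment. So $\Psi$ has the same value
at both ends, as claimed.

\subsection{Infrared band areas}

Result~5 shows that Eq.~(\ref{eq:area}) cannot be exact in general. To
show that its error can be large, we use the central-force model of Sen
and Thorpe~\cite{SenThorpe} with bond dipoles. The network consists of
regular planar triangles and regular tetrahedra, and every oxygen bridges
two of them at the same angle $\theta$. A bond $b$ points from its cation
along the unit vector $n_b$ and has stiffness $k_b$. Stretching it by
$r_b$ creates the dipole $-q\,n_br_b$.

A cation with $\nu$ bonds then has the Born tensor
$q\sum_bn_bn_b^T$, whose isotropic part is $\nu q/3$. The charges of
Ref.~\cite{PIK} correspond to $q=2.01$, 1.80 and 2.25 for \biii, \biv\ and
Si, and we take a common $q$. We use the masses 11, 16 and 28 and
$\cos\theta=-2/3$ ($\theta=132^\circ$). The stiffnesses are
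$k_3=k_{\rm Si}=5$ and $k_4=3$ in units of 100~N/m, so that $\lambda=1$
corresponds to 1303~cm$^{-1}$. The IR modes of the free triangle and
tetrahedra then lie at 1299 and 967~cm$^{-1}$, inside the bands found in
Ref.~\cite{PIK}. We define $A_3$ and $A_4$ as the parts of $S_0$ above and
below a cut placed anywhere between 1100 and 1250~cm$^{-1}$.

In an {\it alternating} network every bridge joins a triangle to a
tetrahedron. If the tetrahedra are BO$_4$, this implies $N_4=3/7$. In a
{\it segregated} network the two kinds of unit form separate domains.
Periodic networks of both types exist~\cite{exist}. Their topology and
dihedral angles are otherwise arbitrary.

{\bf Result 6.} {\it For borate networks with $N_4=3/7$,}
\begin{equation}
\frac{A_4}{A_3}\bigg|_{\rm alternating}<0.50\,,\qquad
\frac{A_4}{A_3}\bigg|_{\rm segregated}>0.93\,.
\label{eq:ratio}
\end{equation}
{\it Triangles that alternate with} SiO$_4$ {\it have an area $A_3$ per
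unit at least 27\% larger than triangles linked to each other. In all
these networks Eq.~(\ref{eq:lever}) holds with the same constants.}

We work in bond coordinates~\cite{Wilson}. Put $\kappa=\nu/(\nu-1)$,
$g=\kappa w+w_O$ and $c=w_O\cos\theta$, where $w$ is the inverse mass of
the cation. The kinetic matrix is
\begin{equation}
G={\rm diag}(g_b)+c\,\sigma-\sum_u\kappa_uw_u\Pi_u\,.
\label{eq:G}
\end{equation}
Here $\sigma$ exchanges the two bonds $b,b'$ of each bridge, and $\Pi_u$
projects on the symmetric stretch of polyhedron $u$. With
$K={\rm diag}(k_b)$, the non-zero eigenvalues of $D$ are those of
$\tilde D=K^{1/2}GK^{1/2}$. With $d_b=qn_b$ one has $S_0=d\cdot Gd$ and
$S_1=(Gd)\cdot K(Gd)$, summed over Cartesian components.

The $n_b$ of a polyhedron add up to zero, so $\Pi_ud=0$ and
$(Gd)_b=q(g_bn_b+c\,n_{b'})$. Since $n_b\cdot n_{b'}=\cos\theta$,
\begin{align}
S_0&=q^2\sum_b(g_b+c\cos\theta)\,,\label{eq:S0b}\\
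S_1&=q^2\sum_bk_b(g_b^2+2g_bc\cos\theta+c^2)\,.\label{eq:S1b}
\end{align}

Consider an alternating network with $n_3$ triangles, and let primes
denote the tetrahedra. We locate a gap by a comparison argument in the
spirit of Weaire and Thorpe~\cite{Weaire}. Dropping the terms $\Pi_u$ of
the tetrahedra from Eq.~(\ref{eq:G}) can only raise the eigenvalues. What
remains splits into one $6\times6$ block per triangle. Each block consists
of two copies of $E(g_3)$ and one of $E(w_O)$, where
\begin{equation}
E(x)=\begin{pmatrix}k_3x&c\sqrt{k_3k'}\\ c\sqrt{k_3k'}&k'g'\end{pmatrix}.
\end{equation}
Let $\lambda_+$ and $\lambda_c<\lambda_+$ be the larger eigenvalues of
$E(g_3)$ and $E(w_O)$. Both smaller eigenvalues are at most
$k'g'\le\lambda_c$. Hence $\tilde D$ has no eigenvalue above $\lambda_+$
and at most $2n_3$ above $\lambda_c$.

On the other hand, the vectors that are supported on the bonds of
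triangles and add up to zero on each triangle form a space of dimension
$2n_3$. On it the Rayleigh quotient of $\tilde D$ equals $k_3g_3=0.994$,
because no two triangles share an oxygen. So at least $2n_3$ eigenvalues
are $\ge k_3g_3$, and none lies between $\lambda_c$ and $k_3g_3$.

The cut, $0.71<\lambda<0.93$, falls in this gap
(Table~\ref{tab}). Modes below it contribute nothing positive to
$S_1-\lambda_cS_0$, and therefore
\begin{equation}
A_3\ge\frac{S_1-\lambda_cS_0}{\lambda_+-\lambda_c}\,.
\label{eq:A3}
\end{equation}
With $A_4=S_0-A_3$, the table gives the first inequality in
Eq.~(\ref{eq:ratio}).

\begin{table}
\centering
\begin{tabular}{c|c|c}
tetrahedron & BO$_4$ & SiO$_4$\\
\hline
$g'$ & 0.18371 & 0.11012\\
$S_0$ & 0.43813 & 0.36454\\
$S_1$ & 0.39873 & 0.36155\\
$\lambda_+$ & 1.04685 & 1.07680\\
$\lambda_c$ & 0.63251 & 0.67150\\
lower bound on $A_3$ & 0.293 & 0.288\\
\hline
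\end{tabular}
\caption{\label{tab}Values of Eqs.~(\ref{eq:S0b})--(\ref{eq:A3}) for
alternating networks, with $g_3=0.19886$ and $c=-1/24$. Intensities are
given per bridge in units of $q^2$.}
\end{table}

In a segregated network the spectrum of the BO$_4$ domains ends at or
below $k_4(g_4+|c|)<0.68$. By Eq.~(\ref{eq:S0b}) they contribute
$0.21149\,q^2$ per bond, all of it to $A_4$. The triangle domains
contribute at most $0.22665\,q^2$ per bond to $A_3$. At $N_4=3/7$ both
kinds of bond are equally numerous, which gives the second inequality in
Eq.~(\ref{eq:ratio}). The statement on SiO$_4$ follows from
$0.288/0.22665>1.27$.

Finally, the isotope differences of Eqs.~(\ref{eq:S0b}) and
(\ref{eq:S1b}) give, for every network,
\begin{equation}
a_s=\nu_s\kappa_sq^2,\qquad
\Omega_s^2=k_s(\bar g_s+w_O\cos^2\theta)\,,
\end{equation}
where $\bar g_s=\kappa_s\bar w_B+w_O$. Thus $\rho=27/32$,
$\Omega_3\approx1408$~cm$^{-1}$ and $\Omega_4\approx1052$~cm$^{-1}$, which
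completes the proof.

The origin of the effect is interference. In the upper modes one bond of a
bridge stretches while the other contracts, and their dipoles add. If
Eq.~(\ref{eq:area}) is calibrated on a segregated network, it returns
$N_4<0.29$ for an alternating one, instead of 0.43. No value of $\alpha$
keeps both errors within 0.07, since the two area ratios would then differ
by a factor of at most 1.78. These two networks are extreme cases, and
real borates avoid links between BO$_4$ units. The comparison with SiO$_4$
involves no such links. It shows that the intensity of the BO$_3$ band
depends on how well boron and silicon mix, and not only on the number of
triangles.

\section{\label{sec:liquid}The liquid state}

Results 1 and 3 do not need normal modes. Consider classical nuclei in
equilibrium at temperature $T$, with a smooth potential $U$ and smooth
Born tensors. Let $\xi$ be the mass-weighted coordinates. By the
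fluctuation-dissipation theorem,
$k_BT\,S_0=\sum_j\langle\dot P_j^2\rangle$ and
$k_BT\,S_1=\sum_j\langle\ddot P_j^2\rangle$, where the spectrum now
includes the ionic conductivity. The first relation is the thermal average
of $S_0$ in Eq.~(\ref{eq:S}).

For the second, take one component of $P$ and put $H=\nabla\nabla P$ and
$\mathcal L=\nabla^2-(k_BT)^{-1}\nabla U\cdot\nabla$. Then
\begin{equation*}
\ddot P=k_BT\,\mathcal LP+\big(\dot\xi\cdot H\dot\xi-k_BT\tr H\big).
\end{equation*}
At fixed positions the bracket has mean zero and variance
$2(k_BT)^2\tr H^2$. Two integrations by parts give
\begin{equation*}
\langle(\mathcal LP)^2\rangle=\langle\tr H^2\rangle
+(k_BT)^{-1}\langle\nabla P\cdot D\nabla P\rangle,
\end{equation*}
with the instantaneous matrix $D=\nabla\nabla U$. Hence $S_1$ is the
thermal average of the expression in Eq.~(\ref{eq:S}), with the
replacement
\begin{equation}
T_{IJ}\to T_{IJ}+3k_BT\,\|\partial Z_I/\partial r_J\|_F^2\,.
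\end{equation}
The new term is symmetric in $I,J$ and independent of the masses. The
distribution of positions is independent of the masses as well. Therefore
Eq.~(\ref{eq:dS}) and Result~3 hold with thermal means, each boron being
classified as trigonal or tetrahedral by its instantaneous coordination.

For the velocity spectrum one has in the same way
$\langle\ddot\xi_a^2\rangle=k_BT\langle D_{aa}\rangle$. Since
$\dddot\xi=-D\dot\xi$, also
$\langle\dddot\xi_a^{\,2}\rangle=k_BT\langle(D^2)_{aa}\rangle$. So
Eq.~(\ref{eq:mu}) and Result~1 hold too, even where thermal broadening has
merged the bands.

\section{\label{sec:conclu}Summary and Conclusions}

We have turned the proposal of Ref.~\cite{PIK}, that vibrational spectra
measure the concentrations of borate units, into exact formulas with error
bounds. They apply at any composition, in the harmonic glass and in the
classical melt. The moments that they use are the only spectral quantities
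that do not depend on the surroundings of the units. By contrast, the
standard ratio of IR band areas can change by a factor of more than 1.8 at
fixed $N_4$. We have not estimated the corresponding error for band areas
of the VDOS, which may be much smaller.

The method still requires calibration. We have not computed the species
means for a real glass, nor shown how constant they are. Both can be read
from the Hessians and Born tensors of a first-principles calculation, whose
$N_4$ need not be the experimental one. In the model above, an error of
1\% in the $\Omega_s^2$ changes $N_4$ by at most 0.03. A drift in the
stiffness of the B-O bonds is thus the main remaining source of error.

The precision needed in an experiment can be estimated from the centroid
$\bar\lambda=S_1/S_0$, whose isotope shift is
$(\Delta S_0/S_0^{(1)})(2\Omega^2-\bar\lambda^{(2)})$. The isotropic Born
charges of Ref.~\cite{PIK} give $\Delta S_0/S_0\approx1.4\%$. With our
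model values of $\Omega_s$ and $\bar\lambda^{1/2}\approx900$~cm$^{-1}$,
the shift of $\bar\lambda^{1/2}$ changes by roughly 14~cm$^{-1}$ between
$N_4=0$ and 1. Measuring it to 0.5~cm$^{-1}$ would then give $N_4$ to
about 0.04 in 3Na$_2$O-B$_2$O$_3$-6SiO$_2$, a glass in which the BO$_4$
band is not resolved.

\end{document}
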